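\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The 2D fermionic Hardy constant to all orders]
{Complete asymptotic expansion of the 2D critical fermionic Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
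Let $\kappa_N$ be the largest constant such that
\[
\sum_{i=1}^N-\Delta_i\ge\kappa_N\sum_{i<j}|x_i-x_j|^{-2}
\]
on antisymmetric functions of $N$ points in the plane. Schulz and Visconti recently showed that $\kappa_N\log N\to4$. We prove that $\kappa_N$ has an asymptotic expansion to all orders,
\[
\frac4{\kappa_N}\sim\log N+a_0+\frac{a_1}{\log N}+\frac{a_2}{(\log N)^2}+\cdots,
\]
and we identify $a_0$ and $a_1$. The coefficients from $a_1$ on come from the correlation energy of the homogeneous Fermi gas with inverse-square interaction. The proof combines a local density approximation that is accurate to every power of $1/\log N$ with a fermionic renormalization group analysis of that gas.
\end{abstract}

\maketitle
\tableofcontents

\section{Fermionic Hardy Constant}

For $N\ge2$ spinless fermions at positions $X=(x_1,\dots,x_N)\in\R^{2N}$ let
\[
T=\sum_{i=1}^N-\Delta_i,\qquad V=\sum_{i<j}|x_i-x_j|^{-2}.
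\]
We write $\kappa_N$ for the largest number such that $T\ge\kappa_NV$ as quadratic forms on the antisymmetric functions in $H^1(\R^{2N})$.

This constant was introduced in \cite{HOHLT}, where $\kappa_N\ge4/N$ is shown. Building on Lieb and Yau \cite{LY}, Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHOLS} found the leading behavior of the analogous constants for $(-\Delta)^s$ on $\R^d$ with $s<d/2$, $s\le1$. They conjectured the leading behavior of $\kappa_N$. The conjecture was proved by Schulz \cite{S} and independently by Visconti \cite{V}, who treats $s=d/2$ in every dimension. From \cite[Theorem~1.1]{S} and \cite[Section~1]{V} we shall use
\begin{equation}\label{eq:known}
\lim_{N\to\infty}\kappa_N\log N=4,\qquad
V\le\big(\tfrac14\log N+C\big)T,\qquad \kappa_{N+1}\le\kappa_N .
\end{equation}

The largest number $N_c(\kappa)$ of fermions that do not collapse under the attraction $\kappa V$ is a planar analogue of the Chandrasekhar limit. The limit in \eqref{eq:known} fixes it only up to a factor $e^{o(1/\kappa)}$. We determine $\kappa_N$ and $N_c(\kappa)$ to all orders. Put
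\begin{equation}\label{eq:gamma}
\gamma=\sup\Big\{\frac{\int\rho^2\log\rho-\langle\rho,\log(-\Delta)\rho\rangle}{\int\rho^2}\;:\;0\le\rho\in L^\infty(\R^2),\ \int\rho=1\Big\}.
\end{equation}
This number is finite, see Appendix~\ref{app:functional}.

\begin{theorem}\label{thm:main}
There are real numbers $a_0,a_1,a_2,\dots$ such that for every $n\ge0$
\begin{equation}\label{eq:main}
\frac4{\kappa_N}=\log N+\sum_{j=0}^n\frac{a_j}{(\log N)^j}+O\big((\log N)^{-n-1}\big),\qquad N\to\infty .
\end{equation}
The first two are $a_0=\gamma+\log(4\pi)-\frac12$ and
\begin{equation}\label{eq:a1}
a_1=\frac2{\pi^3}\int_{|k_1|,|k_2|<1<|k_3|,|k_4|}
\frac{\log^2\big(|k_1-k_3|/|k_1-k_4|\big)}{k_3^2+k_4^2-k_1^2-k_2^2}\,dk_1\,dk_2\,dk_3>0,
\end{equation}
where $k_i\in\R^2$ and $k_4=k_1+k_2-k_3$. Consequently $N_c(\kappa)$ has a complete asymptotic expansion
\[
N_c(\kappa)\sim e^{4/\kappa-a_0}\big(1-\tfrac14a_1\kappa+\cdots\big),\qquad\kappa\downarrow0 .
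\]
\end{theorem}

All further coefficients are obtained as limits of finite combinations of Feynman integrals for a homogeneous gas. We make no claim that the series converges.

The coupling $\kappa_N$ is itself of order $1/\log N$. To prove \eqref{eq:main} we therefore have to control the ground state energy of an interacting Fermi gas to every order in the coupling. Trial states and operator inequalities give the first few orders in related problems, see \cite{GS,HSS,BLPS}. We use instead the sector analysis of the Fermi surface developed in \cite{FMRT,DR,BGM,FKT}. Those works assume a short-range interaction and an ultraviolet cutoff, whereas $|x|^{-2}$ fails to be integrable both at the origin and at infinity. We remove the singularity by a regularity estimate for ground states. The tail is treated in the spirit of the Kac limit \cite{LP}, although its scales are not separated from the microscopic ones. Since only a polynomial precision is needed, a bounded number of renormalization steps suffices, and this keeps the analysis short.

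\medskip\noindent\textbf{Structure of the paper:}
In Section~\ref{sec:main} we state Proposition~\ref{prop:gas} on the homogeneous gas and Proposition~\ref{prop:match}, which relates that gas to $\kappa_N$, and we deduce the theorem. Section~\ref{sec:lda} proves Proposition~\ref{prop:match}. Section~\ref{sec:gas} proves Proposition~\ref{prop:gas} by treating high and low momenta separately. The appendices contain estimates for a density functional and the computation of $a_0$ and $a_1$.

\section{Proof of Main Theorem}\label{sec:main}

Fix an integer $A\ge10$. For $\eps>0$ put
\[
\tau=\eps^A,\qquad\lambda=\log^2\eps .
\]
All statements below hold for sufficiently small $\eps$, and constants $C$ may depend on $A$. The symbol $O(\eps^\infty)$ means $O(\eps^n)$ for every $n$.

We use a smooth decomposition of Fefferman--de la Llave type \cite{FdL}. Let $\hat\chi(k)=\int\chi(x)e^{-ikx}dx$ be the convolution square of a smooth, nonnegative, radially nonincreasing function supported in $|k|\le\frac12$, normalized by $\hat\chi(0)=1$. Then $\chi\ge0$ is a Schwartz function. Moreover, $\hat\chi\ge0$ is radially nonincreasing and vanishes for $|k|\ge1$. Set
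\[
\chi_r=r^{-2}\chi(\cdot/r),\qquad v_{r,r'}=2\pi\int_r^{r'}\chi_s\,\frac{ds}s .
\]
Then $v_{0,\infty}=|x|^{-2}$, $\int v_{r,r'}=2\pi\log(r'/r)$, and
\begin{equation}\label{eq:v}
v_{0,r}+\chi_r\le\frac C{|x|^2}\min\Big(1,\frac r{|x|}\Big),\qquad
v_{r,\infty}\asymp\frac1{r^2+|x|^2},\qquad|\nabla v_{r,\infty}|\le\frac Cr\,v_{r,\infty}.
\end{equation}
We write $V[w]=\sum_{i<j}w(x_i-x_j)$, with $w$ periodized if the particles live on a torus. For $r\le r'$ we have $\hat\chi_{r'}\le\hat\chi_r$, so $V[\chi_{r'}]\le V[\chi_r]+Cnr^{-2}$ for $n$ particles. Hence, for $\lambda'\ge0$,
\begin{equation}\label{eq:dom}
V[v_{0,r'}+\lambda'\chi_{r'}]\le V[v_{0,r}+\lambda''\chi_r]+C\lambda''nr^{-2},
\qquad\lambda''=\lambda'+2\pi\log\frac{r'}r .
\end{equation}

For bounded integrable $\rho\ge0$ and $r>0$ define
\begin{equation}\label{eq:D}
\begin{aligned}
\cD_r(\rho)&=\frac12\langle\rho,v_{r,\infty}*\rho\rangle+\frac\pi2\int\rho^2\log(\rho r^2)
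=\frac\pi2\int\rho^2\log\rho+\int\Phi_r|\hat\rho|^2\frac{dk}{(2\pi)^2},\\
\Phi_r(k)&=\pi\log r+\pi\int_r^\infty\hat\chi(sk)\frac{ds}s .
\end{aligned}
\end{equation}
As $r\downarrow0$, $\Phi_r$ decreases to $\Phi_0(k)=c_\chi-\pi\log|k|$ for a constant $c_\chi$. This defines $\cD_0\le\cD_r$. With $\gamma_\chi=\gamma+2c_\chi/\pi$ we have the sharp inequality
\begin{equation}\label{eq:sharp}
\cD_0(\rho)\le\frac\pi2\big(\log\|\rho\|_1+\gamma_\chi\big)\|\rho\|_2^2 .
\end{equation}

The first proposition concerns the fermionic Fock space over the torus $(\R/L\Z)^2$, with number operator $\cN$.

\begin{proposition}[Homogeneous gas]\label{prop:gas}
There is $B=B(A)\ge10A$ such that the following holds with $R=\eps^{-B}$ and $L=R^2$. There is a function $f$, depending on $\eps$, that is holomorphic and bounded by $2$ in $|\kappa|<\eps^{2/3}$ and real on the real axis. For $\eps\le\kappa\le6\eps$ put
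\[
e(\rho)=\rho^2\Big(2\pi f(\kappa)-\frac{\pi\kappa}2\log(\rho R^2)\Big).
\]
Then there are $\mu,\rho_-,\rho_+\in[\frac1{20},2]$ with these properties.
\begin{enumerate}
\item[(a)] On states with at most $e^\lambda$ particles,
\[
T-\kappa V[v_{0,R}+\lambda\chi_R]\ge\mu(\cN-\rho_-L^2)+L^2\big(e(\rho_-)-\tfrac12\kappa\lambda\rho_-^2-C\tau\big).
\]
\item[(b)] There is a translation invariant state $\omega$ of density $\rho_+$ which commutes with $\cN$, occupies only momenta $|k|\le4\tau^{-2}$, and satisfies
\[
\omega(T+\kappa V[v_{0,R}])\le CL^2,\qquad
\omega(T-\kappa V[v_{0,R}])\le L^2\big(e(\rho_+)+C\tau\big).
\]
\item[(c)] $f(\kappa)\le1+C\kappa\log(1/\eps)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Local density approximation]\label{prop:match}
If $1/\eps\le\log N\le2/\eps$, then
\[
\Big|f(\kappa_N)-\frac{\kappa_N}4(\log N+\gamma_\chi)\Big|\le C\eps^{A-1}.
\]
\end{proposition}

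\begin{remark}
These propositions are proved in Sections~\ref{sec:gas} and~\ref{sec:lda}, respectively.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue as in Campanato's characterization of smoothness. Let $\sum_{j\le3A}c_j(\eps)\kappa^j$ be the Taylor polynomial of $f$. By Cauchy's estimate, Proposition~\ref{prop:match} also holds with this polynomial in place of $f$.

Let $\frac34\eps\le\eps'\le\eps$. Both polynomials apply when $\frac43\le\eps\log N\le2$. By \eqref{eq:known}, the corresponding numbers $\kappa_N/\eps$ become dense in $[2,3]$ as $\eps\to0$. Interpolating at $3A+1$ well separated ones gives
\[
|c_j(\eps)-c_j(\eps')|\le C\eps^{A-1-j}.
\]
We sum this along geometric sequences. For $j\le A-2$ we get $c_j(\eps)=f_j+O(\eps^{A-1-j})$ with certain limits $f_j$. For $j\ge A-1$ we get $|c_j(\eps)|\le C\eps^{A-1-j}\log(1/\eps)$. Taking $\eps=1/\log N$,
\begin{equation}\label{eq:implicit}
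\frac{\kappa_N}4(\log N+\gamma_\chi)=\sum_{j=0}^{A-2}f_j\kappa_N^j+O\big(\kappa_N^{A-3/2}\big).
\end{equation}
Asymptotic coefficients are unique, so the $f_j$ do not depend on $A$, and $f_0=1$ by \eqref{eq:known}. Since $A$ is arbitrary, solving \eqref{eq:implicit} by iteration gives \eqref{eq:main} with
\[
a_0=\gamma_\chi-4f_1,\qquad a_1=-16f_2 .
\]
The values of $f_1$ and $f_2$ are computed in Appendix~\ref{app:coeff}. Finally, $\kappa_{N_c}\ge\kappa>\kappa_{N_c+1}$, and the expansions at $N_c$ and $N_c+1$ agree to all orders. So \eqref{eq:implicit} holds with $(N,\kappa_N)$ replaced by $(N_c,\kappa)$, which is the last claim.
\end{proof}

\section{Lower and Upper Bounds}\label{sec:lda}

In this section $1/\eps\le\log N\le2/\eps$. Thus $\eps\le\kappa_N\le5\eps$ and $1/N=O(\eps^\infty)$. Proposition~\ref{prop:match} follows from two lemmas.

\begin{lemma}[Lower bound]\label{lem:lower}
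There are constants $C_1,C_2>0$ such that, if $\eps\le\kappa\le6\eps$ and $f(\kappa)\ge\frac\kappa4(\log N+\gamma_\chi)+C_1\tau$, then $\kappa_N\ge\kappa-C_2\tau$.
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
$f(\kappa_N)\ge\frac{\kappa_N}4(\log N+\gamma_\chi)-C\tau$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
The hypothesis on $f$ in Lemma~\ref{lem:lower} must fail at $\kappa=\kappa_N+2C_2\tau$. Since $|f'|\le C\eps^{-2/3}$ on $[0,6\eps]$, this bounds $f(\kappa_N)$ from above as claimed. Lemma~\ref{lem:upper} bounds it from below.
\end{proof}

Both lemmas use the following facts, which are proved in Appendix~\ref{app:functional}. Given a mass $M>0$, put
\[
\cG_r(\rho)=\cD_r(\rho)-\frac\pi2(\log M+\gamma_\chi)\|\rho\|_2^2 .
\]
By \eqref{eq:sharp}, $\cG_0(\rho)\le0$ whenever $\int\rho\le M$.

\begin{lemma}\label{lem:functional}
Let $\rho\ge0$ be bounded and integrable, $r\ge0$ and $s,t>0$. There are constants $c,C>0$, depending only on $\chi$, with these properties.
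\begin{enumerate}
\item[(a)] Let $g=\min(\rho,t)$. If $\int(\rho-g)$, $\|g\|_2^2/t$ and $r^2\|\rho\|_\infty$ are all at most $\theta M$, then
\[
\cG_r(\rho)\le\cG_r(g)-\Big(\frac\pi2\log\frac1\theta-C\Big)\big(\|\rho\|_2^2-\|g\|_2^2\big).
\]
\item[(b)] If $\rho\le t$ and $tr^2\le cM$, then
\[
\cG_r(\rho)\le\cG_0(\chi_s*\rho)+C\big(s^2t/M+r^2/s^2\big)\|\rho\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\subsection{Lower bound}
We use the following localization twice. Take a grid of squares $c$ of side $\ell$ with a uniformly random shift. Choose a partition $\sum_c\phi_c^2=1$ with $|\nabla\phi_c|\le C/(\tau\ell)$, where $\phi_c$ is supported in the concentric square of side $(1+\tau)\ell$. Split a normalized $n$-particle function $\Psi$ into the pieces $\prod_i\phi_{c_i}(x_i)\Psi$, and select one with probability equal to its squared norm. After normalization this gives a random function in which particle $i$ carries the label $c_i$. It is antisymmetric in the particles with a common label. On average, the expectations of multiplication operators are unchanged. By the IMS formula,
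\begin{equation}\label{eq:loc1}
\text{the kinetic energy grows on average by at most }Cn(\tau\ell)^{-2}.
\end{equation}
Two points $x,y$ receive different labels with probability at most $C(\tau+|x-y|/\ell)$. Let $w=v_{0,r}+\lambda'\chi_r$ with $r\le\tau\ell$ and $0\le\lambda'\le\lambda$. Then \eqref{eq:v} shows that
\begin{equation}\label{eq:loc2}
\text{pairs with different labels contribute on average at most }C\lambda\tau\langle V\rangle\text{ to }V[w].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We show that $T-\kappa V\ge-C\tau V$. Put
\[
r_0=1/\tau,\quad\theta=\eps^b,\quad m_0=2L^2/\tau^2,\quad m=\lceil m_0/(\theta\tau)\rceil,\quad t=m/\theta .
\]
The exponent $b$ will be chosen large. The constants $C$ below do not depend on it.

\step{Fixing the scale}
Let $r_i(X)$ be the distance from $x_i$ to its $m$th nearest neighbor, and let $d(X)$ be the $\lceil\theta N\rceil$th smallest of the $r_i$. The function $d$ is symmetric, homogeneous of degree one and $\sqrt2$-Lipschitz. Moreover,
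\begin{equation}\label{eq:Vlow}
V\ge\theta Nm/(2d^2)
\end{equation}
pointwise. An IMS localization in the variable $\log d$ therefore costs at most $Cd^{-2}\le C\tau V$. By scaling we may assume that $2\le d\le4$ on the support of $\Psi$. There \eqref{eq:Vlow} gives
\begin{equation}\label{eq:Nsmall}
m_0N\le C\tau V .
\end{equation}

\step{Cells}
Let $\lambda'=4\pi\log(1/\tau)$ and $w=v_{0,\tau}+\lambda'\chi_\tau$. By \eqref{eq:dom} and \eqref{eq:Nsmall},
\[
V\le V[w]+V[v_{r_0,\infty}]+C\tau V .
\]
We localize with $\ell=1$. Let $n_c$ be the number of particles with label $c$, and let $\rho=\sum_cn_c\mathbf 1_c$. If $n_c>m$, all particles with label $c$ have $r_i<2\le d$. Hence
\begin{equation}\label{eq:few}
\sum_{c:\,n_c>m}n_c\le\theta N .
\end{equation}
The gradient bound in \eqref{eq:v} gives $V[v_{r_0,\infty}]\le\frac12\langle\rho,v_{r_0,\infty}*\rho\rangle+C\tau V$. By \eqref{eq:loc1}, \eqref{eq:loc2} and \eqref{eq:Nsmall}, the localization error and the $w$-interaction between different cells cost at most $C\tau\langle V\rangle$.

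It remains to consider $n$ fermions in a square $Q$ of side $1+\tau$ with Dirichlet conditions. For $1\le n\le\theta N$ we claim that
\begin{equation}\label{eq:cell}
\begin{aligned}
T-\kappa V[w]\ge{}&n^2\Big(2\pi f-\frac{\pi\kappa}2\log(nr_0^2)-C\tau\Big)-C\tau V-Cm_0n\\
&-C\kappa\log(1/\eps)\,n^2\,\mathbf 1_{\{n>2t\}} .
\end{aligned}
\end{equation}

\step{Sparse cells, $n<m_0$}
Here $\kappa V[w]\le C\kappa\lambda V\le T$ by \eqref{eq:v} and \eqref{eq:known}. The right side of \eqref{eq:cell} is negative for large $C$.

\step{Regular cells, $m_0\le n\le2t$}
Put $s=(\rho_-/n)^{1/2}$ and $r=sR$. Then $sL\le\tau$, $r\le\tau^2$ and $nr^{-2}\le Cn^2R^{-2}$. We also have
\[
\lambda'':=\lambda'+2\pi\log\frac\tau r=\pi\log\frac{nr_0^2}{\rho_-R^2}\le\lambda .
\]
Let $Q'$ be the concentric square of side $1+3\tau$. The quadratic form of $\chi_r$ is nonnegative at $\sum_i\delta_{x_i}-n\mathbf 1_{Q'}$, which gives $V[\chi_r]\ge n^2(\frac12-C\tau)$. Together with \eqref{eq:dom} we obtain
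\begin{equation}\label{eq:regular}
V[w]\le V[v_{0,r}+\lambda\chi_r]-\tfrac12(\lambda-\lambda'')n^2+C\lambda\tau n^2 .
\end{equation}
Now localize again, with $(1+\tau)\ell=sL$. By \eqref{eq:loc1} and \eqref{eq:loc2} this costs $C\tau(n^2+V)$. Each small square, dilated by $1/s$, fits into the torus of side $L$, and periodization only increases the potential. So Proposition~\ref{prop:gas}(a) applies to each of the $(1+O(\tau))(sL)^{-2}$ small squares that meet $Q$. In the sum the terms containing $\mu$ cancel up to $O(\tau n^2)$, because $\rho_-s^{-2}=n$. Thus
\[
T-\kappa V[v_{0,r}+\lambda\chi_r]\ge n^2\Big(2\pi f-\frac{\pi\kappa}2\log(\rho_-R^2)-\frac{\kappa\lambda}2-C\tau\Big)-C\tau V .
\]
With \eqref{eq:regular} and the value of $\lambda''$ this is \eqref{eq:cell}.

\step{Dense cells, $2t<n\le\theta N$}
Neumann bracketing on squares $S$ of side $\tau$ gives $T\ge c\tau^{-2}\sum_Sn_S(n_S-1)$. Hence $V[\chi_\tau]\le C\tau^{-2}\sum_Sn_S^2\le CT+Cn\tau^{-2}$. Using \eqref{eq:known} for $V[v_{0,\tau}]\le V$, we find
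\[
T-\kappa V[w]\ge\Big(1-\frac\kappa4\log n-C\kappa\log(1/\eps)\Big)T-C\tau n^2 .
\]
The hypothesis of the lemma and Proposition~\ref{prop:gas}(c) give $\frac\kappa4\log N\le1+C\kappa\log(1/\eps)$. Since $n\le\theta N$, the bracket is nonnegative if $b$ is large. We insert the Berezin--Li--Yau bound $T\ge2\pi n^2/|Q|$ from \cite{LiYau}, use (c) once more, and obtain \eqref{eq:cell}.

\step{Summation}
By \eqref{eq:few}, all $n_c$ are at most $\theta N$. We sum \eqref{eq:cell} over the cells and use \eqref{eq:Nsmall} and the hypothesis on $f$. Then $\langle T-\kappa V\rangle+C\tau\langle V\rangle$ is at least the average of
\begin{equation}\label{eq:sum}
(2\pi C_1-C)\tau\|\rho\|_2^2-\kappa\cG_{r_0}(\rho)-C\kappa\log(1/\eps)\sum_{n_c>2t}n_c^2,
\end{equation}
where $\cG$ is taken with $M=N$. Let $g=\min(\rho,t)$. From \eqref{eq:few} we get $\int(\rho-g)\le\theta N$ and $\|g\|_2^2\le mN+t\theta N=2t\theta N$. So Lemma~\ref{lem:functional}(a) applies with $\theta/\tau^2$ in place of $\theta$. Since $n_c^2-t^2\ge\frac34n_c^2$ in dense cells, its gain absorbs the last term of \eqref{eq:sum} for large $b$. Lemma~\ref{lem:functional}(b) with $s=N^{1/4}$ gives $\cG_{r_0}(g)\le\tau\|\rho\|_2^2$. Hence \eqref{eq:sum} is nonnegative for large $C_1$.
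\end{proof}

\subsection{Upper bound}
For an operator $0\le\phi\le1$ on the one-particle space, every state on Fock space has a \emph{$\phi$-localization}. This is the state whose reduced density matrices are the original ones multiplied by $\phi^{\otimes n}$ on both sides \cite{Lewin}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\kappa=\kappa_N$.

\step{The profile}
Take $M=1$. The quotient in \eqref{eq:gamma} is invariant under mass-preserving dilations. So there is $\rho$ with $\|\rho\|_1=\|\rho\|_2=1$ and $\cG_0(\rho)\ge-\tau^2$. Apply Lemma~\ref{lem:functional}(a) with a large constant $t$ and $\theta=1/t$. Since $\cG_0(g)\le0$, we obtain $g\le t$ with $\cG_0(g)\ge-\tau^2$ and $\|g\|_2^2\ge1-\tau^2$. By \eqref{eq:D} this implies $\int|\hat g|^2\log_+|k|\,dk\le C$. Therefore $g_1=\chi_\tau*g$ has $\|g_1\|_2^2\ge\frac12$. It also satisfies $|\nabla g_1|\le C/\tau$, and $\cG_0(g_1)\ge-C\tau^2$ by Lemma~\ref{lem:functional}(b).

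On each square $Q$ of a grid of side $\tau^3$, let $g_2$ equal $\min_Qg_1$ if this is at least $\tau^2$, and zero otherwise. Then $0\le g_1-g_2\le C\tau^2$, so $\|g_1-g_2\|_2\le C\tau$. Put $r_0=\tau^4$. Since $\cD_{r_0}\ge\cD_0$, the first formula in \eqref{eq:D} gives
\[
\cD_{r_0}(g_2)\ge\cD_{r_0}(g_1)-C\tau\log(1/\tau)\ge\frac\pi2\gamma_\chi\|g_2\|_2^2-C\tau\log(1/\tau).
\]
The step function $\bar\rho=(1-\tau)Ng_2$ therefore satisfies
\begin{equation}\label{eq:profile}
\begin{gathered}
\int\bar\rho\le(1-\tau)N,\qquad\bar\rho\le CN,\qquad\|\bar\rho\|_2^2\asymp N^2,\\
\kappa\cD_{r_0}(\bar\rho)\ge\frac{\pi\kappa}2(\log N+\gamma_\chi)\|\bar\rho\|_2^2-C\tau N^2 .
\end{gathered}
\end{equation}

\step{The tiles}
Localize the state $\omega$ of Proposition~\ref{prop:gas}(b) with a smooth function $\phi$ that is supported in the open square of side $L$ and equals one outside a boundary layer of width $\tau L$. We regard the result as a state in the plane and call it a tile. By translation invariance its kinetic energy is at most $\omega(T)+C/\tau$.

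The pair density $\rho^{(2)}(y)$ of $\omega$ is at most $C\tau^{-8}$. Also $\int\phi^2(x)\phi^2(x+y)\,dx\ge L^2(1-C\tau-C|y|/L)$ and $\int|y|v_{0,R}\le CR$. Since $\tau^{-8}R/L\le\tau$, a tile has
\begin{equation}\label{eq:tile}
\langle T-\kappa V[v_{0,R}]\rangle\le L^2\big(e(\rho_+)+C\tau\big).
\end{equation}
If $\bar\rho=\rho_Q>0$ on $Q$, dilate the tile by the factor $(\rho_+/\rho_Q)^{1/2}$. This changes $R$ into $R_Q$, where $\rho_QR_Q^2=\rho_+R^2$. Fill $Q$ with disjoint copies, leaving out a fraction $O(\eps^\infty)$ of its area. Our trial state is the product of all these tiles. Its density $\rho$ is at most $\bar\rho$, with equality outside a fraction $C\tau$ of each $Q$.

\step{The energy}
For pairs inside one square $Q$ write $|x|^{-2}=v_{0,R_Q}+v_{R_Q,\infty}$. In the first part we keep only pairs within one tile and use \eqref{eq:tile}. The second part is positive definite. By Jensen's inequality its expectation is at least
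\[
\tfrac12\langle\rho\mathbf 1_Q,v_{R_Q,\infty}*\rho\mathbf 1_Q\rangle-C\rho_Q|Q|R_Q^{-2}.
\]
The last term is $O(\tau\rho_Q^2|Q|)$. The range $v_{R_Q,r_0}$ contributes at least $\rho_Q^2|Q|\big(\pi\log(r_0/R_Q)-C\tau\log N\big)$ to the first term.

Particles in different squares are independent, and for them we use $|x|^{-2}\ge v_{r_0,\infty}$. The range $v_{r_0,\infty}$ thus contributes in total at least
\[
\tfrac12\langle\rho,v_{r_0,\infty}*\rho\rangle\ge\tfrac12\langle\bar\rho,v_{r_0,\infty}*\bar\rho\rangle-C\tau\log(1/\tau)N^2 .
\]
Adding up, the logarithms of $R_Q$ cancel, and
\begin{equation}\label{eq:trial}
\langle T-\kappa V\rangle\le2\pi f(\kappa)\|\bar\rho\|_2^2-\kappa\cD_{r_0}(\bar\rho)+C\tau N^2,\qquad\langle T\rangle\le CN^2 .
\end{equation}

\step{The particle number}
There are at most $CN/L^2$ independent tiles, each with at most $C\tau^{-4}L^2$ particles. The mean total is at most $(1-\tau)N$. By Chebyshev's inequality the total exceeds $(1-\tau/2)N$ with probability $O(\eps^\infty)$. The kinetic energy of one tile is independent of the particle numbers in the others, so $\langle T\mathbf 1_{\{\cN>N\}}\rangle=O(\eps^\infty)\langle T\rangle$.

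By \eqref{eq:known}, $T-\kappa_NV\ge0$ if $\cN\le N$, and $T-\kappa_NV\ge-CT$ if $\cN\le C\tau^{-4}N$. Hence $\langle T-\kappa V\rangle\ge-C\tau N^2$. The lemma follows from \eqref{eq:profile} and \eqref{eq:trial}.
\end{proof}

\section{High and Low Momentum Regimes}\label{sec:gas}

Let $\zeta$ be smooth, even and nonincreasing on $[0,\infty)$, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put $\beta=\tau^{-5}$, and let $\Lambda\in[\tau^{-2},2\tau^{-2})$ be a power of $2$. Let $\psi(x)=L^{-1}\sum_ka_ke^{ikx}$ be the field operator on the torus. We write $\tilde\cN$ and $\tilde V[w]$ for the normal ordered operators $\cN$ and $V[w]$ with $a_k$ replaced by $\zeta(|k|/\Lambda)a_k$. On the Fock space over the momenta $|k|\le2\Lambda$ define, for $z\in\C^2$ and $\nu\in\C$,
\begin{gather*}
\tilde H(z,\nu)=T-\cN-\nu\tilde\cN-\tilde V[z_1v_{1/\Lambda,R}+z_2\chi_R],\\
P(z,\nu)=(\beta L^2)^{-1}\log\operatorname{Tr}e^{-\beta\tilde H(z,\nu)} .
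\end{gather*}
We use the maximum norm on $\C^2$ and abbreviate $u=v_{0,R}+\lambda\chi_R$.

\begin{lemma}[High momenta]\label{lem:high}
Let $0\le\kappa\le6\eps$ and $-1\le\nu\le1$. On states with at most $e^\lambda$ particles, $V[u]\le C\lambda^3(T+\cN)$ and
\[
H:=T-(1+\nu)\cN-\kappa V[u]\ge\inf\operatorname{spec}\tilde H\big((\kappa,\lambda\kappa),\nu\big)-C\tau L^2 .
\]
\end{lemma}

\begin{lemma}[Low momenta]\label{lem:low}
If $B$ is large enough, there is a holomorphic function $\nu_*$ on $|z|<\eps^{3/5}$, real for real $z$ and with $\nu_*(0)=0$, such that $P$ is holomorphic near the graph of $\nu_*$. Uniformly on this graph, as $\eps\to0$,
\[
\nu_*=o(1),\qquad P=\frac1{8\pi}+o(1),\qquad
\big|\partial_{z_2}P-\tfrac12(\partial_\nu P)^2\big|\le\tau .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:gas}]
For $|\kappa|<\eps^{2/3}$ put $z=(\kappa,\lambda\kappa)$, $\mu=1+\nu_*(z)$ and $p=P(z,\nu_*(z))$. The function $(\rho-\frac1{8\pi})/\rho^2$ has a nondegenerate maximum at $\rho=\frac1{4\pi}$, with value $2\pi$. By the implicit function theorem,
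\begin{equation}\label{eq:f}
2\pi f(\kappa)=\max_{|\rho-1/4\pi|\le1/100}\Big\{\frac{\mu\rho-p}{\rho^2}+\frac{\pi\kappa}2\log(\rho R^2)+\frac{\kappa\lambda}2\Big\}
\end{equation}
extends from real $\kappa$ to a holomorphic function on the disc, with $f=1+o(1)$. Let $\eps\le\kappa\le6\eps$ and let $\rho_-$ be the maximizer. Then $\mu\rho-p+\frac12\kappa\lambda\rho^2\le e(\rho)$ on the interval in \eqref{eq:f}, with equality at $\rho_-$. Since $\tilde H\ge-pL^2$, Lemma~\ref{lem:high} gives (a).

For (c), test (a) with the $\lfloor\rho_-L^2\rfloor$ lowest plane waves. Drop $V[v_{0,R}]\ge0$ and use $V[\chi_R]\ge\frac12\cN^2L^{-2}-C\cN R^{-2}$. This gives $e(\rho_-)\le2\pi\rho_-^2+C\tau$.

For (b), the Gibbs state of $\tilde H$ has entropy at most $C\Lambda^2L^2$. Its energy is therefore at most $L^2(-p+C\tau)$. Let $\omega$ be its $\zeta(|k|/\Lambda)$-localization. We have $(k^2-1)(1-\zeta(|k|/\Lambda)^2)\ge0$ and $v_{0,1/\Lambda}\ge0$, so
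\[
\omega(H)\le L^2(-p+C\tau).
\]
The density of $\omega$ is $\rho_+=\partial_\nu P$, and $\omega(V[\chi_R])=L^2\partial_{z_2}P\le L^2(\frac12\rho_+^2+\tau)$. By Lemma~\ref{lem:high}, $H\ge(1-o(1))T-(1+o(1))\cN$ on the range of $\omega$. The Pauli principle gives $\omega(T)\ge(2\pi\rho_+^2-o(1))L^2$. It follows that $\rho_+=\frac1{4\pi}+o(1)$ and $\omega(T+\kappa V[u])\le CL^2$. Finally,
\[
\omega(T-\kappa V[v_{0,R}])\le L^2\big(\mu\rho_+-p+\tfrac12\kappa\lambda\rho_+^2+C\tau\big)\le L^2\big(e(\rho_+)+C\tau\big).\qedhere
\]
\end{proof}

\subsection{High momenta}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
By density it suffices to work in the finite-dimensional space of states with at most $e^\lambda$ particles and momenta $|k|\le K$, with bounds independent of $K$. Let $\Omega$ be a unit vector in this space and $n_k=\|a_k\Omega\|^2$.

Put $\zeta_0=\zeta(|k|)$ and $\zeta_j=\zeta(2^{-j}|k|)-\zeta(2^{1-j}|k|)$ for $j\ge1$. Let $\psi=\sum_{j\ge0}\psi_j$ be the corresponding decomposition of the field, and set
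\[
t_j^2=L^{-2}4^j\sum_k\zeta_j(k)n_k .
\]
The anticommutation relations give
\[
\|\psi_j(x)\|\le C2^j,\qquad\|\psi_j(x)-\psi_j(y)\|\le C4^j|x-y| .
\]
Write $u=\sum_{i\ge0}u_i$ with $u_i=v_{2^{-i},2^{1-i}}$ for $i\ge1$. Each $u_i$ is nonnegative, has integral at most $C\lambda$, and has periodization at most $C\lambda4^i$. Its Fourier transform is supported in $|k|\le2^i$. For two fields $\phi,\phi'$ define
\[
\|\phi\phi'\|_i^2=L^{-2}\int_{\R^2}dy\,u_i(y)\int dx\,\|\phi(x)\phi'(x+y)\Omega\|^2,
\]
and let $\langle\cdot,\cdot\rangle_i$ be the associated scalar product. Thus $\langle V[u]\rangle=\frac12L^2\sum_i\|\psi\psi\|_i^2$.

\step{Three estimates}
For $l\le j$ we estimate $\psi_l$ in operator norm. Alternatively we use the supremum of $u_i$ and $\cN\le e^\lambda$. This gives
\begin{equation}\label{eq:pair}
\|\psi_j\psi_l\|_i\le C\lambda^{1/2}2^{l-j}t_j,\qquad
\|\psi_j\phi\|_i\le C\lambda^{1/2}e^{\lambda/2}2^{i-j}t_j,
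\end{equation}
where $\phi$ is $\psi$ or any partial sum $\psi_{\le l}$.

Antisymmetry enters through $\psi_{\le i}(x)^2=0$, which yields
\[
\psi_{\le i}(x)\psi_{\le i}(x+y)=\sum_{j,l\le i}\psi_j(x)\big(\psi_l(x+y)-\psi_l(x)\big).
\]
In each term we estimate the factor with the smaller index in operator norm. For $i\ge1$ we have $\int u_i|y|^2\le C4^{-i}$, and so $\|\psi_{\le i}\psi_{\le i}\|_i\le C\sum_{j\le i}2^{j-i}t_j$.

Now write $\psi\psi=\psi_{\le i}\psi_{\le i}+\sum_{j>i}(\psi_j\psi_{\le j}+\psi_{<j}\psi_j)$. The three estimates show that for all $i\ge0$
\begin{equation}\label{eq:Ai}
\|\psi\psi\|_i\le C\lambda^{1/2}\sum_j\min\big(2^{j-i},1,e^{\lambda/2}2^{i-j}\big)t_j .
\end{equation}
Young's inequality gives $V[u]\le C\lambda^3(T+\cN)$.

\step{Regularity of the ground state}
Let $\Omega$ now minimize $H$ in our finite-dimensional space. Since $a_k\Omega$ is a competitor, $\langle a_k\Omega,[H,a_k]\Omega\rangle\ge0$. We multiply by $\zeta_j(k)$ and sum over $k$. For $j\ge3$ this yields
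\[
t_j^2\le C\kappa\sum_i|\langle\psi_j\psi,\psi\psi\rangle_i| .
\]
Let $S=\sup_j2^{j/2}t_j$, which is finite. By \eqref{eq:pair} and \eqref{eq:Ai},
\[
\|\psi_j\psi\|_i\le C\lambda^{1/2}S2^{-j/2}\min(1,e^{\lambda/2}2^{i-j}),\qquad
\|\psi\psi\|_i\le C\lambda^{1/2}S2^{-i/2}.
\]
Hence the terms with $i\ge j-2$ sum to at most $C\lambda S^22^{-j}$. If $i\le j-3$, then $u_i$ transfers momentum at most $2^{j-3}$. We may then replace $\psi\psi$ in the scalar product by $\sum_{|l-j|\le2}\psi_l\psi$. These terms sum to at most $C\lambda^2S^22^{-j}$. For $j\le2$ we have $t_j\le C$ by the Pauli principle. Thus $S^2\le C+C\kappa\lambda^2S^2$, and so $S\le C$.

\step{Removing the high momenta}
Let $\Lambda=2^l$. The cut-off field is $\psi_{\le l}$, and $v_{1/\Lambda,R}+\lambda\chi_R=\sum_{i\le l}u_i$. By \eqref{eq:pair},
\[
\|\psi\psi-\psi_{\le l}\psi_{\le l}\|_i\le C\lambda^{1/2}\sum_{j>l}t_j\le C\lambda^{1/2}\Lambda^{-1/2}.
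\]
Also $\sum_i\|\psi\psi\|_i\le C\lambda^{1/2}$, $\sum_{i>l}\|\psi\psi\|_i^2\le C\lambda/\Lambda$ and $\langle\cN-\tilde\cN\rangle\le CL^2\Lambda^{-2}$. Therefore $\langle\tilde H\rangle\le\langle H\rangle+C\tau L^2$ in the state $\Omega$. Here $\tilde H$ is extended to all momenta. The extension has the same ground state energy, because the added modes are free and have positive energy.
\end{proof}

\subsection{Low momenta}
We use two standard results on Grassmann Gaussian integrals. A covariance $\Gamma$ has \emph{determinant bound} $b$ if
\[
\big|\det\big(\langle\xi_i,\xi'_j\rangle\,\Gamma(X_i,Y_j)\big)_{i,j\le n}\big|\le b^{2n}
\]
for all $n$, all points $X_i,Y_j$ and all unit vectors $\xi_i,\xi_j'$. Determinant bounds add under sums of covariances. A Gram representation by vectors of norm at most $b$ gives the determinant bound $b$.

\smallskip\noindent\emph{Determinant bound} \cite{PS}. The time-ordered thermal covariance of a free Fermi gas, multiplied by a function $h(k)\ge0$ of the spatial momentum, has determinant bound $C(L^{-2}\sum_kh(k))^{1/2}$.

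\smallskip\noindent\emph{Tree bound} \cite{SW,PS}. Let $\cW=\sum_{m\ge1}\cW_m$, where $\cW_m$ has degree $2m$. Let $|\cW_m|$ be the $L^1$ norm of its kernel in all variables but one, maximized over the remaining one. Put $\|\cW\|_h=\sum_mh^{2m}|\cW_m|$ and $\alpha=\sup_X\int(|\Gamma(X,Y)|+|\Gamma(Y,X)|)\,dY$. There is an absolute constant $c$ such that, for $h\ge b$, the term of order $n$ in $\cW$ of $\log\int e^{\cW(\cdot+\psi)}d\mu_\Gamma(\psi)$ has $\|\cdot\|_h$-norm at most
\begin{equation}\label{eq:tree}
(c\alpha b^{-2})^{n-1}\|\cW\|_{ch}^n .
\end{equation}
Its constant part is bounded by \eqref{eq:tree} times the measure of the set of points $X$. This bound comes order by order from the tree formula for truncated expectations. It applies equally to continuous variables and to kernels that are finite measures.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Put
\[
q=\eps^{-1/30},\quad\eta=q^{-15},\quad\delta_j=q^{-j},\quad I=120A+1,\quad J=150A-1 .
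\]
Then $\beta=1/\delta_{J+1}$. The number of scales does not depend on $\eps$, so we may lose a constant factor at each step.

\step{Step 1: Slices}
As a formal power series in $(z,\nu)$, the partition function is its value at the origin times $\int e^{\cW}d\mu_\Gamma$. Here $\cW$ is the Grassmann form of $\nu\tilde\cN+\tilde V[z_1v_{1/\Lambda,R}+z_2\chi_R]$, integrated over $t\in[0,\beta)$, and
\[
\hat\Gamma(k_0,k)=\frac{\zeta(|k|/\Lambda)^2}{k^2-1-ik_0},\qquad k_0\in\frac\pi\beta(2\Z+1).
\]
Equal times are read as $t=0^-$. Let
\[
G_j=\zeta\Big(\frac{k^2}{2\delta_j}\Big)\quad(j\le0),\qquad
G_j=\zeta\Big(\frac{k_0}{\delta_j}\Big)\zeta\Big(\frac{k^2-1}{\delta_j}\Big)\quad(j\ge1).
\]
Then $\Gamma=\sum_{j=-I}^J\Gamma_j$ with $\hat\Gamma_j=(G_j-G_{j+1})\hat\Gamma$. Each $\Gamma_j$ is the periodization, antiperiodic in time, of a real kernel on $\R\times\R^2$. This kernel is radial in $x$, and for every $n$ it is bounded by
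\begin{equation}\label{eq:decay}
C_n\beta\big(1+\min(1,\delta_{j+1})(|t|+|x|)\big)^{-n}.
\end{equation}
This follows by integration by parts. For $j=0$ one first subtracts $G_0/(1-ik_0)$. For $j<0$ the kernel is $\mathbf 1_{\{t>0\}}$ times the spatial Fourier transform of $e^{-t(k^2-1)}$ times a cutoff supported in $k^2\ge2$.

Let $\cW^j$ be the effective interaction, without its constant term, obtained by integrating out $\Gamma_{-I},\dots,\Gamma_{j-1}$.

\step{Step 2: One integration}For $j\ge1$ take a smooth angular partition of unity with arcs $\sigma$ of length about $\delta_j^{1/2}$. Multiplying it by $\zeta(k_0/2\delta_j)\zeta((k^2-1)/2\delta_j)$ gives sector functions $F_{j\sigma}$ with $\sum_\sigma F_{j\sigma}=1$ on $\operatorname{supp}G_j$. Let $F'_{j\sigma}$ be similar functions that equal one on $\operatorname{supp}F_{j\sigma}$. For $j\le0$ use a single sector with $F=F'=1$.

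On fields with spectrum in $\operatorname{supp}G_j$, we may convolve each leg of $\cW^j$ with $F_{j\sigma}$, let it act on $F'_{j\sigma}\psi$, and sum over $\sigma$. This does not change $\cW^j$. We treat $\sigma$ as part of the variable $X$, and denote the norm of the resulting kernels by $|\cW^j_m|_j$. The fields $F'_{j\sigma}\psi$ have the slice covariance $F'_{j\sigma}\hat\Gamma_jF'_{j\sigma'}$.

A sector lies in a box with sides of order $\delta_j,\delta_j,\delta_j^{1/2}$. Rescale this box to unit size. Then $k_0/\delta_j$, $(k^2-1)/\delta_j$ and $\delta_j^{-1/2}\arg k$ have bounded derivatives. The $L^1$ norm of a kernel is unchanged by the rescaling and is bounded by the $H^2$ norm of its Fourier transform. Hence $F_{j\sigma}$, $F'_{j\sigma}$ and $G_jF_{j\sigma}$ have kernels of bounded $L^1$ norm, and the slice covariance has $\alpha\le Cq^3/\delta_j$. For $j\le0$ the same holds, by rescaling $k_0$ with $\delta_j$ and $k$ with $\delta_j^{1/2}$.

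The slice covariance has determinant bound $Cb_j$, where
\[
b_j^2=\delta_j\quad(j\le0),\qquad b_j^2=\delta_j^{3/2}\quad(j\ge0).
\]
For $j\ge1$ this is Gram's inequality, since $(\beta L^2)^{-1}\sum(F'_{j\sigma})^2|\hat\Gamma_j|\le C\delta_j^{3/2}$. For $j<0$ it is the bound of \cite{PS}. For $j=0$ we combine the two. Define
\[
\|\cW\|_{j,h}=\delta_j^{-1}\sum_mb_j^{2m-2}h^{2m}|\cW_m|_j .
\]
Let $h$ be a large constant, and suppose that $q^3\|\cW^j\|_{j,ch}$ is small. By \eqref{eq:tree} the integration of $\Gamma_j$ converges. It represents $\cW^{j+1}$ in the sectors of scale $j$, with
\begin{equation}\label{eq:step}
\|\cW^{j+1}-\cW^j_1\|_{j,h}\le\|\cW^j_{\ge2}\|_{j,ch}+Cq^3\|\cW^j\|_{j,ch}^2 .
\end{equation}
In the norm on the left we use the kernels of this representation. The step adds at most $C\delta_j^2\|\cW^j\|_{j,ch}$ to $|P|$.

\step{Step 3: Refining the sectors}
We claim that the passage to the sectors of scale $j+1$ satisfies
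\begin{equation}\label{eq:refine}
\|\cW_{\ge2}\|_{j+1,h}\le\|\cW_{\ge2}\|_{j,Ch}.
\end{equation}
For $j<0$ the weight of $\cW_m$ changes by $q^{2-m}\le1$. For $j\ge0$ it changes by $q^{1-3(m-1)/2}$, and the new convolutions cost $C^m$. We must also count the new sectors that are compatible with momentum conservation, given all old sectors and the new sector of one leg. Each old sector meets $O(q^{1/2})$ new ones. The sector of the last leg is determined by the others up to $Cm$ choices. This gives at most $C^mq^{m-1}$ possibilities, which suffices for $m\ge3$.

For $m=2$ we need the sector counting of \cite{FMRT}, which is elementary for a circle. Let $k_1+k_2=k_3+k_4$ with $k_i^2=1+O(\delta)$, $\delta=\delta_{j+1}$. The vectors $k_1+k_2$, $k_1-k_3$ and $k_1-k_4$ have pairwise scalar products $O(\delta)$. Two of any three lines in the plane form an angle of at most $\pi/3$. So one of these vectors has length $O(\delta^{1/2})$. The legs therefore split into two pairs, and in each pair one sector determines the other up to $O(1)$ choices. This leaves $Cq^{1/2}$ possibilities and proves \eqref{eq:refine}.

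From now on $\|\cdot\|_j=\|\cdot\|_{j,h_j}$ with $h_j=C_0^{J+2-j}$ and a large constant $C_0$.

\step{Step 4: Graphs of fixed order}
Each Taylor coefficient of $\cW^j$ or $P$ is a finite sum of connected Feynman graphs. We estimate a graph by integrating along a spanning tree that contains all interaction lines, using \eqref{eq:decay} on the fermion lines. At every fixed order this gives the following.

\smallskip(G1) Let $j\le0$. After identifying the two ends of each interaction line, every vacuum graph contains an oriented cycle of fermion lines. So does every two-legged graph with an interaction line. The lines only run forward in time, so the cycle winds around the time circle, and the graph is $O(\eps^\infty)$. The other two-legged graphs are the chains $\pm\nu^{n+1}(\sum_{i<j}\Gamma_i)^{*n}$.

\smallskip(G2) Let $1\le j\le J$. A two-legged graph of $\cW^j$ differs in $L^1$ by $O(\eps^\infty)$ from the periodization of the same graph on $\R\times\R^2$. Indeed, every other term has a cycle that winds around the torus, while $\beta\delta_j\ge q$ and $L=R^2\ge\beta^2$. The graph on $\R\times\R^2$ is real and radial in $x$. Its two legs are joined by a path of fermion lines. Its $n$th moments are therefore at most $C_n\eps^{-B'}\delta_j^{-n}$, with $B'$ independent of $n$.

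\smallskip(G3) The coefficients of order $n$ of $\partial_{z_2}P-\frac12(\partial_\nu P)^2$ are at most $C_nR^{-2}\beta^{C(n+1)}$, with an absolute constant $C$ in the exponent. Indeed, $\partial_{z_2}P$ is the sum of the vacuum graphs with a marked line $\chi_R$. Those that fall apart when the line is removed sum to $\frac12(\partial_\nu P)^2$. In the others we bound the marked line by $CR^{-2}$. We then integrate the positions along a spanning tree of the remaining graph and bound each time integral by $\beta$.

\step{Step 5: The induction}
Let $\varrho=q^{-1/(2(I+J+1))}$. We construct holomorphic functions $\nu_j(z)=O(q\eta)$ with $\nu_j(0)=0$, where $\nu_j=0$ for $j\le0$. They define the domains
\[
\cP_j=\big\{|z|<\eta\varrho^{I+j},\ |\nu-\nu_j(z)|<q^2\eta\varrho^{I+j}\min(1,\delta_j)\big\}.
\]
We show for $-I\le j\le J$ that the kernels of $\cW^j$, localized as in Step 2, are holomorphic on $\cP_j$ and satisfy
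\begin{equation}\label{eq:ind}
\|\cW^j_{\ge2}\|_j\le Cq\eta,\qquad\|\cW^j_1\|_j\le Cq^4\eta .
\end{equation}

In the coordinates $(z,\nu-\nu_j(z))$ the domain $\cP_j$ is a polydisc. Let $\cP_j'$ be this polydisc shrunk by the factor $\varrho$, which is a fixed positive power of $\eps$. We use the following consequence of Cauchy's estimate.

\smallskip(T) Let a Banach space valued holomorphic function be bounded by $\eps^{-B'}$ on $\cP_j$. On $\cP_j'$ it differs from its Taylor polynomial of degree $n$ in these coordinates by at most $C_n\varrho^n\eps^{-B'}$. The coefficients of this polynomial are linear combinations of the coefficients of order at most $n$ in $(z,\nu)$, with weights at most $C_n\eps^{-n}$.

\smallskip
For $j=-I$, \eqref{eq:ind} holds because the pair potential has $L^1$ norm at most $C\eta\log(1/\eps)$. Assume \eqref{eq:ind} at scale $j$. The last term in \eqref{eq:step} is at most $Cq^{11}\eta^2\le\eta$. So \eqref{eq:step} and \eqref{eq:refine} give the first bound at scale $j+1$, on all of $\cP_j$. It remains to treat the quadratic part.

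\smallskip\emph{The case $j<0$.} We have $\cP_{j+1}=\cP_j'$. On this domain (G1) and (T) give
\[
|\cW_1^{j+1}-\nu|\le Cq^3|\nu|^2+O(\eps^\infty)\le\eta ,
\]
where $\nu$ stands for the local term with coefficient $\nu$. This proves \eqref{eq:ind} at scale $j+1$. For the same reason, the contribution of the step to $P$ is $O(\eps^\infty)$.

\smallskip\emph{The case $0\le j<J$.} Let $\Delta_0=\cW^1_1-\nu$, and $\Delta_j=\cW_1^{j+1}-\cW_1^j$ for $j\ge1$. By \eqref{eq:step}, and by the previous case if $j=0$, the kernel of $G_jF_{j\sigma}\hat\Delta_j$ has $L^1$ norm at most $Cq\eta\delta_j$.

Consider the Taylor polynomial of $\Delta_j$ of a large fixed degree, in the coordinates of $\cP_j$. Evaluate its graphs on $\R\times\R^2$ and let $\Sigma_j(k_0,k)$ be the Fourier transform. By (G2) and (T), on $\cP_j'$
\begin{equation}\label{eq:approx}
\text{the kernel of }G_jF_{j\sigma}(\hat\Delta_j-\Sigma_j)\text{ has $L^1$ norm at most }\eta/\beta .
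\end{equation}
Hence $|\Sigma_j|\le Cq\eta\delta_j$ at those points of the momentum lattice where $|k_0|,|k^2-1|\le\delta_j$. By (G2), $\Sigma_j$ is radial in $k$ and $|\partial^n\Sigma_j|\le C_n\eps^{-B'}\delta_{j+1}^{-n}$ for all $n$.

The momentum lattice has spacing at most $2\pi\delta_{j+2}$. We compare $\Sigma_j$ with its Taylor polynomial in $(k_0,k)$ of degree $n-1$ on a grid of $n^3$ lattice points with spacing about $\delta_{j+2}$. The error is at most $C_n\eps^{-B'}q^{-n}$, which is negligible for large $n$. A polynomial of this degree is controlled by its values on the grid. Therefore
\begin{equation}\label{eq:deriv}
|\partial^l\Sigma_j|\le Cq\eta\,\delta_j\,\delta_{j+2}^{-l},\qquad0\le l\le2,\quad|k_0|,|k^2-1|\le\delta_j/2 .
\end{equation}

Let $s_j$ be the value of $\Sigma_j$ at $k_0=0$, $|k|=1$. Take $j<i\le J$ and regard $\Sigma_j-s_j$ as a function of $k_0/\delta_i$ and $(k^2-1)/\delta_i$. By \eqref{eq:deriv}, its $C^2$ norm on the sectors of scale $i$ is at most $Cq^4\eta\delta_i$. The rescaling of Step 2 and \eqref{eq:approx} now give
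\begin{equation}\label{eq:ren}
\|\Delta_j-s_j\|_i\le Cq^4\eta\qquad(j<i\le J).
\end{equation}

It remains to control the local coefficient $\ell_{j+1}=\nu+s_0+\dots+s_j$, where $\ell_0=\nu$. Suppose inductively that $\ell_j(z,\nu_j(z))=0$ and $|\partial_\nu\ell_j-1|\le Cq^{-1/2}$ on $\cP_j$. The fibers of $\cP_j'$ have radius at least $q^{3/2}\eta\delta_j$, and $|s_j|\le Cq\eta\delta_j$ on $\cP'_j$. So $|\partial_\nu s_j|\le Cq^{-1/2}$ on the fibers of half the radius. By Rouch\'e's theorem, $\ell_{j+1}(z,\cdot)$ has exactly one zero $\nu_{j+1}(z)$ there, and
\[
|\nu_{j+1}-\nu_j|\le Cq\eta\delta_j .
\]
The zero is holomorphic in $z$, vanishes at $z=0$, and is real for real $z$ by (G2). The fibers of $\cP_{j+1}$ have radius at most $q\eta\delta_j$, so they lie in the half-size fibers of $\cP'_j$. Thus the hypothesis on $\ell_j$ is reproduced, and $|\ell_{j+1}|\le Cq^2\eta\delta_{j+1}$ on $\cP_{j+1}$. Since
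\[
\cW_1^{j+1}=\ell_{j+1}+\sum_{i=0}^j(\Delta_i-s_i),
\]
\eqref{eq:ren} completes the induction.

\step{Step 6: Conclusion}
Finally we integrate out $\Gamma_J$. The sum of all constant terms is holomorphic on $\cP_J$, is $O(q^4\eta)$, and has the Taylor series of $P-P(0,0)$. The partition function is entire. By the identity theorem, this sum is therefore $P-P(0,0)$ on all of $\cP_J$. Since $P(0,0)=\frac1{8\pi}+o(1)$, the first two claims hold with $\nu_*=\nu_J$.

By Cauchy's estimate, $\partial_{z_2}P-\frac12(\partial_\nu P)^2$ is bounded by $\eps^{-B'}$ on the polydisc of half the size, with $B'$ independent of $B$. The graph of $\nu_*$ over $|z|<\eps^{3/5}$ lies in this polydisc shrunk by $\eps^{1/20}$. As in (T), there is a degree $n$, independent of $B$, for which the Taylor remainder on the graph is at most $\tau/2$. We now choose $B$ so large that, by (G3), the Taylor polynomial is at most $\tau/2$ as well.
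\end{proof}

\appendix

\section{Estimates for the density functional}\label{app:functional}

We first show that for $h\ge0$
\begin{equation}\label{eq:crude}
\cD_r(h)\le\Big(\frac\pi2\log M'+C\Big)\|h\|_2^2\qquad\text{if }\int h\le M'\text{ and }r^2\|h\|_\infty\le M' .
\end{equation}
Letting $r\to0$ then proves $\gamma<\infty$. Split $h$ at the height $M'/s^2$. Since $\chi_s*h\le CM'/s^2$,
\[
\langle h,\chi_s*h\rangle\le\int_{h\le M'/s^2}h^2+\frac{CM'}{s^2}\int_{h>M'/s^2}h .
\]
Integration against $\pi\,ds/s$ over $s>r$ gives
\[
\tfrac12\langle h,v_{r,\infty}*h\rangle\le\frac\pi2\int h^2\log\frac{M'}{hr^2}+C\|h\|_2^2,
\]
which is \eqref{eq:crude}.

\begin{proof}[Proof of Lemma~\ref{lem:functional}]
(a) We may assume $r>0$ and $h=\rho-g\ne0$, so that $tr^2\le\theta M$. Put $r'=\max(r,\|g\|_2/t)$. Then $tr'^2\le\theta M$ and
\[
v_{r,\infty}*g\le2\pi t\log(r'/r)+C\|g\|_2/r'\le2\pi t\log(r'/r)+Ct .
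\]
Where $h>0$ we have $g=t$ and
\[
\rho^2\log(\rho r^2)-t^2\log(tr^2)-h^2\log(hr^2)\le2th\log(tr^2)+C(th+h^2).
\]
This follows from $(1+x)^2\log(1+x)-x^2\log x\le C(x+x^2)$. Hence
\[
\cD_r(\rho)\le\cD_r(g)+\cD_r(h)+\pi\log(\theta M)\int th+C\int(th+h^2).
\]
Now apply \eqref{eq:crude} to $h$ with $M'=\theta M$, and use $\|\rho\|_2^2-\|g\|_2^2=\int(2th+h^2)$.

(b) Let $\rho_s=\chi_s*\rho$. The function $x^2\log x-(\log t+\frac32)x^2$ is concave on $[0,t]$. Jensen's inequality gives
\[
\int\rho^2\log\rho-\int\rho_s^2\log\rho_s\le\big(\log t+\tfrac32\big)\big(\|\rho\|_2^2-\|\rho_s\|_2^2\big).
\]
From \eqref{eq:D} we have $\Phi_r\le\frac\pi2\log\max(r^2,|k|^{-2})$ and $0\le\Phi_r-\Phi_0\le Cr^2k^2$. So $\cG_r(\rho)-\cG_0(\rho_s)$ is at most the integral of $(2\pi)^{-2}|\hat\rho|^2$ against
\[
\frac\pi2\big(1-\hat\chi(sk)^2\big)\Big(\log\frac{t\max(r^2,|k|^{-2})}M+C\Big)+C\hat\chi(sk)^2r^2k^2 .
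\]
If $c$ is small, the second bracket is at most $Ct/(Mk^2)$. Since $1-\hat\chi(sk)^2\le Cs^2k^2$, the whole expression is at most $C(s^2t/M+r^2/s^2)$.
\end{proof}

\section{The first coefficients}\label{app:coeff}

Let $\mathcal I$ denote the integral in \eqref{eq:a1}. We show that $f_1=\phi_1$ and $f_2=\phi_2$, where
\[
\phi_1=\frac18+\frac{c_\chi}{2\pi}-\frac14\log(4\pi),\qquad\phi_2=-\frac{\mathcal I}{8\pi^3}.
\]
This gives the values of $a_0$ and $a_1$ in Theorem~\ref{thm:main}. Take $A$ large, and recall that $f_j$ is the limit as $\eps\to0$ of the $j$th Taylor coefficient of \eqref{eq:f}.

Write $P(\kappa,\nu)$ for $P((\kappa,\lambda\kappa),\nu)$, and let $w$ be the Fourier transform of $v_{1/\Lambda,R}+\lambda\chi_R$. By \eqref{eq:decay}, momentum sums in graphs of fixed order may be replaced by integrals, with an error $O(\eps^\infty)$. Let $n_k=(1+e^{\beta(k^2-1)})^{-1}$, $\bar dk=(2\pi)^{-2}dk$ and
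\[
\Sigma(k)=\int\big(w(0)-w(k-k')\big)n_{k'}\,\bar dk' .
\]
At the origin, Wick's theorem gives up to $O(\eps^\infty)$
\begin{gather*}
\partial_\kappa P=\frac12\int n\Sigma\,\bar dk,\qquad
\partial_\kappa\partial_\nu P=\int\beta n(1-n)\Sigma\,\bar dk,\\
\frac12\partial_\kappa^2P=\frac12\int\beta n(1-n)\Sigma^2\,\bar dk+E .
\end{gather*}
Here, with $k_4=k_1+k_2-k_3$ and $D=k_3^2+k_4^2-k_1^2-k_2^2$,
\[
\begin{aligned}
E=\frac14\int&\big|w(k_1-k_3)-w(k_1-k_4)\big|^2\prod_{i=1}^4\zeta(|k_i|/\Lambda)^2\\
&\times\int_0^{\beta/2}n_{k_1}n_{k_2}(1-n_{k_3})(1-n_{k_4})e^{-tD}\,dt\;\bar dk_1\,\bar dk_2\,\bar dk_3 .
\end{aligned}
\]

The time integral is at most $Ce^{-k_1^2-k_2^2}/\sum_i|k_i^2-1|$. Moreover,
\[
|\hat v_{1/\Lambda,R}(k)-\hat v_{1/\Lambda,R}(k')|\le2\pi\big|\log(|k|/|k'|)\big|,
\]
and the left side converges to the right side as $\eps\to0$. These bounds give an integrable majorant: locally $1/\sum_i|k_i^2-1|$ is square integrable, and the squared logarithm is $O(|k_3|^{-2})$ at infinity. The term $\lambda\chi_R$ only affects momentum transfers below $1/R$, and its effect is $o(1)$ by H\"older's inequality. Dominated convergence yields $E\to\mathcal I/(64\pi^4)$.

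For $|k|\ge1/R$ we have
\[
w(0)-w(k)=2\pi\log(R|k|)-2c_\chi+\lambda+O(k^2/\Lambda^2).
\]
The mean of $\log|k-k'|$ over two points of the unit disc is $-\frac14$. So, up to $O(\tau)$, the first-order interaction energy per area of a Fermi sea of density $\rho$ near $\rho_0=\frac1{4\pi}$ is
\[
e_1(\rho)=\rho^2\Big(\frac\pi2\log(\rho R^2)+\frac\lambda2-2\pi\phi_1\Big).
\]
Likewise $\Sigma=e_1'(\rho_0)+O(\tau)$ on the unit circle. The function $\Sigma$ has Lipschitz constant $O(\lambda)$, and the measure $\beta n(1-n)\,\bar dk$ has mass $\frac1{4\pi}+O(\eps^\infty)$ and width $1/\beta$. Hence, up to $O(\tau)$ in each coefficient, the Taylor polynomial of $P$ of degree two is that of
\[
\frac{(1+\nu)^2}{8\pi}+\kappa\,e_1\Big(\frac{1+\nu}{4\pi}\Big)+\kappa^2\Big(\frac{e_1'(\rho_0)^2}{8\pi}+E\Big).
\]
The term $e_1'(\rho_0)^2/8\pi$ is the anomalous contribution of Kohn and Luttinger \cite{KL}. Since $2\pi\phi_2\rho_0^2=-\mathcal I/(64\pi^4)$, the same polynomial is obtained, up to $o(1)\kappa^2$, from the local Legendre transform
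\[
P^*(\kappa,\nu)=\max_{\rho\text{ near }\rho_0}\big\{(1+\nu)\rho-2\pi\rho^2(1+\phi_2\kappa^2)+\kappa e_1(\rho)\big\}.
\]

If $p=P^*(\kappa,\mu-1)$ is inserted in \eqref{eq:f}, the result is exactly $f=1+\phi_1\kappa+\phi_2\kappa^2$, for every $\mu$ near $1$. The first two derivatives of $\mu(\kappa)$ at zero are $O(\eps^{-2})$. So the errors $O(\tau)$ change the first three Taylor coefficients of $f$ by $O(\tau\eps^{-C})$, with an absolute constant $C$. The error $o(1)\kappa^2$ changes them by $o(1)$. This proves $f_1=\phi_1$ and $f_2=\phi_2$.

\subsection*{Use of AI}
The results and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BLPS}
N.~Benedikter, S.~Lill, M.~Porta, and B.~Schlein,
\emph{Upper bound on the correlation energy of a dense Fermi gas in the thermodynamic limit},
arXiv:2610.25262.

\bibitem{BGM}
G.~Benfatto, A.~Giuliani, and V.~Mastropietro,
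\emph{Low temperature analysis of two-dimensional Fermi systems with symmetric Fermi surface},
Ann. Henri Poincar\'e \textbf{4} (2003), 137--193.

\bibitem{DR}
M.~Disertori and V.~Rivasseau,
\emph{Interacting Fermi liquid in two dimensions at finite temperature, Parts I and II},
Comm. Math. Phys. \textbf{215} (2000), 251--290 and 291--341.

\bibitem{FdL}
C.~Fefferman and R.~de la Llave,
\emph{Relativistic stability of matter I},
Rev. Mat. Iberoam. \textbf{2} (1986), 119--213.

\bibitem{FKT}
J.~Feldman, H.~Kn\"orrer, and E.~Trubowitz,
\emph{A two dimensional Fermi liquid. Part 1: Overview},
Comm. Math. Phys. \textbf{247} (2004), 1--47.

\bibitem{FMRT}
J.~Feldman, J.~Magnen, V.~Rivasseau, and E.~Trubowitz,
\emph{An infinite volume expansion for many fermion Green's functions},
Helv. Phys. Acta \textbf{65} (1992), 679--721.

\bibitem{FHOLS}
R.~L.~Frank, T.~Hoffmann-Ostenhof, A.~Laptev, and J.~P.~Solovej,
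\emph{Hardy inequalities for large fermionic systems},
J. Spectr. Theory \textbf{14} (2024), 805--835.

\bibitem{GS}
G.~M.~Graf and J.~P.~Solovej,
\emph{A correlation estimate with applications to quantum systems with Coulomb interactions},
Rev. Math. Phys. \textbf{6} (1994), 977--997.

\bibitem{HSS}
C.~Hainzl, F.~Saxler, and R.~Seiringer,
\emph{The Huang--Yang formula for a two-dimensional Fermi gas: upper bound},
arXiv:2606.03356.

\bibitem{HOHLT}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev, and J.~Tidblom,
\emph{Many-particle Hardy inequalities},
J. Lond. Math. Soc. (2) \textbf{77} (2008), 99--115.

\bibitem{KL}
W.~Kohn and J.~M.~Luttinger,
\emph{Ground-state energy of a many-fermion system},
Phys. Rev. \textbf{118} (1960), 41--45.

\bibitem{LP}
J.~L.~Lebowitz and O.~Penrose,
\emph{Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition},
J. Math. Phys. \textbf{7} (1966), 98--113.

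\bibitem{Lewin}
M.~Lewin,
\emph{Geometric methods for nonlinear many-body quantum systems},
J. Funct. Anal. \textbf{260} (2011), 3535--3595.

\bibitem{LiYau}
P.~Li and S.-T.~Yau,
\emph{On the Schr\"odinger equation and the eigenvalue problem},
Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{LY}
E.~H.~Lieb and H.-T.~Yau,
\emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics},
Comm. Math. Phys. \textbf{112} (1987), 147--174.

\bibitem{PS}
W.~de Siqueira Pedra and M.~Salmhofer,
\emph{Determinant bounds and the Matsubara UV problem of many-fermion systems},
Comm. Math. Phys. \textbf{282} (2008), 797--818.

\bibitem{SW}
M.~Salmhofer and C.~Wieczerkowski,
\emph{Positivity and convergence in fermionic quantum field theory},
J. Stat. Phys. \textbf{99} (2000), 557--586.

\bibitem{S}
M.~R.~Schulz,
\emph{Sharp constant in 2D critical fermionic Hardy inequality},
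arXiv:2611.34845.

\bibitem{V}
F.~L.~A.~Visconti,
\emph{Critical fermionic Hardy inequalities},
arXiv:2612.15229.

\end{thebibliography}
\end{document}
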